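\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\eff}{{\mathrm{eff}}}
\newcommand{\tu}{\widetilde u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}

\begin{document}
\begin{frontmatter}

\title{Error estimates for the bidomain model of\\ bundles of myelinated axons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the error of the bidomain model for a periodic fascicle of myelinated axons with microstructure of size $\ve$. For the FitzHugh--Nagumo dynamics, a Lipschitz cross section and data of finite energy, the error in the potentials and in the corrected electric field is $O(\ve^{1/2})$, up to the discrepancy in the data. For a smooth fascicle with symmetric sheaths and smooth data, the error in the potentials is $O(\ve)$, and this order is optimal. The latter estimate also holds for the Hodgkin--Huxley dynamics if the fascicle starts from rest, and otherwise with a factor $|\ln\ve|^{1/2}$. No growth condition is imposed on the gating rates.
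\end{abstract}

\begin{keyword}
Nerve fascicle, bidomain model, FitzHugh--Nagumo model, Hodgkin--Huxley model, homogenization, convergence rate.
\MSC[2020] 35B27, 35K57, 35K65, 92C30.
\end{keyword}
\end{frontmatter}

\section{Introduction}
The response of a peripheral nerve to an electrode is produced by many axons that share one extracellular space. Resolving each of them in a computation is rarely affordable, so a fascicle is replaced by a continuum in which the intra- and extracellular potentials coexist at every point. To rely on this \emph{bidomain model}, one has to know how large its error is for a given size of the microstructure. One also has to know whether it is valid for the kinetics of Hodgkin and Huxley \cite{HH}, and not only for the simplified FitzHugh--Nagumo kinetics.

Most of the theory concerns cardiac tissue. The formal derivation goes back to J.~Neu and W.~Krassowska \cite{NK}, and well-posedness is studied in \cite{CFS,Ven,BCP}. The passage to the limit was justified by $\Gamma$-convergence in \cite{PSC}, and by two-scale convergence or unfolding in \cite{CI,BMST,GK}. Physiological ionic models are admitted in \cite{CI,BMST}. In these derivations the intracellular space is connected, which is not the case in a nerve.

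A bidomain model for axons was proposed in \cite{MP}. It was derived for a periodic fascicle by C.~Jerez-Hanckes, I.~Mart\'inez \'Avila, I.~Pettersson and V.~Rybalko \cite{JMPR}. Their result was extended to randomly placed axons in \cite{PRR1}, and to random radii and nonlinear conductivities in \cite{PRR2}. These three works treat the FitzHugh--Nagumo dynamics by the method of monotone operators, and give convergence without a rate. Rates are classical for linear elliptic problems \cite{Shen} and are known for some reaction--diffusion systems, see e.g.\ \cite{MvN}. We are not aware of a rate for the homogenization of a nonlinear bidomain model, for either nerve or cardiac tissue.

We return to the periodic fascicle of \cite{JMPR} and improve its main theorem in three ways. Under weaker hypotheses on the data, we prove an estimate of order $\ve^{1/2}$, which also covers the electric field. For smooth data we obtain the order $\ve$ and show that it is optimal. Finally, we derive the model, with a rate, for a class of kinetics that contains the original Hodgkin--Huxley equations.

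There are two main difficulties. First, the limit problem does not control the derivatives of the intracellular potential across the axons, and the usual expansions require them. We avoid these derivatives by a relative energy identity in which the transversal oscillations have a favorable sign. Second, the Hodgkin--Huxley rates grow exponentially, and no maximum principle is available for the microscopic problem. We therefore measure the error in a norm in which the supremum in time is taken before integration in space. In this norm it is enough that the \emph{macroscopic} potential is bounded.

The linear tools are borrowed. We use unfolding \cite{CDG}, smoothing and flux correctors \cite{Shen}, the duality argument of \cite{Sus,SZ}, translations in the manner of \cite{Sav}, and the elliptic projection of \cite{Wh}.

\section{Microscopic model}
\subsection{Problem setup}
We follow the setting of \cite{JMPR}. Let $\Omega=(0,L)\times\omega$, where $\omega\subset\R^2$ is a bounded Lipschitz domain. We denote the lateral boundary by $\Sigma$ and the bases by $S_0,S_L$, and write $x=(x_1,x')$. The cell $Y=(0,1)\times(-R_0,R_0)^2$ is split into a circular cylinder $Y_i=(0,1)\times D_{r_0}$ (the axon), an insulating myelin sheath $Y_m$, and an extracellular part $Y_e$. The axon and the sheath stay away from the lateral faces of $Y$. Both $Y_e$ and its periodic repetition are Lipschitz domains. The Ranvier node $\Gamma$ is the interface between $Y_i$ and $Y_e$, and has positive area.

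Let $\ve$ be small, with $L/\ve\in\mathbb N$. We tile the space by translates $Q$ of $\ve Y$ and denote by $\Omega_\ve$ the union of the cells contained in $\Omega$. It consists of columns, each carrying one axon. The rest of $\Omega$ is extracellular. This defines the intracellular and extracellular parts $\Omega_\ve^i$, $\Omega_\ve^e$, the nodes $\Gamma_\ve$ and the boundary of the myelin $\Gamma^m_\ve$. The potentials $u_\ve=(u^i_\ve,u^e_\ve)$, the jump $v_\ve=[u_\ve]=u_\ve^i-u_\ve^e$ and the gating variables $g_\ve$ satisfy, for $0<t<T$,
\begin{equation}\label{micro}
\begin{aligned}
&\Delta u_\ve^l=0 &&\text{in }\Omega_\ve^l,\ l=i,e,\\
&a_i\nabla u_\ve^i\cdot\nu=a_e\nabla u_\ve^e\cdot\nu=-\ve\big(c_m\partial_tv_\ve+I(v_\ve,g_\ve)\big)&&\text{on }\Gamma_\ve,\\
&\partial_tg_\ve=H(v_\ve,g_\ve),\quad v_\ve(0)=V_\ve,\quad g_\ve(0)=G_\ve&&\text{on }\Gamma_\ve,\\
&\nabla u^l_\ve\cdot\nu=0\ \text{ on }\Gamma_\ve^m,\qquad a_e\nabla u_\ve^e\cdot\nu=J_\ve&&\text{on }\Sigma,\\
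&u_\ve=0&&\text{on }S_0\cup S_L .
\end{aligned}
\end{equation}
Here $a_i,a_e>0$, and $\nu$ is exterior to $\Omega_\ve^i$ on $\Gamma_\ve$ and to $\Omega$ on $\Sigma$. Rescaling time, we take $c_m=1$. We consider two kinds of kinetics.
\begin{itemize}
\item[(FN)] $I=v^3/3-v-g$ and $H=\theta v+a-bg$, with $\theta,a,b>0$.
\item[(HH)] $I$ and $H$ are smooth on $\R\times\R^d$. A compact set $\cK\subset\R^d$ is positively invariant for $\dot g=H(v(t),g)$, for every continuous $v(t)$, and $|I(v,g)|\le C(1+|v|)$ on $\R\times\cK$. The initial values of $g$ lie in $\cK$.
\end{itemize}
The model of \cite{HH} satisfies (HH) with $\cK=[0,1]^3$. Indeed, its current is affine in $v$, and $H_j=\alpha_j(v)(1-g_j)-\beta_j(v)g_j$ with positive rates.

Set $\kappa=|Y|/|\Gamma|$ and $d\mu_\ve=\kappa\ve\,d\sigma$ on $\Gamma_\ve$, so that each node has the mass of its cell. We write $\|\cdot\|_\ve$ and $(\cdot,\cdot)_\ve$ for the norm and product of $L^2_\ve=L^2(\Gamma_\ve,\mu_\ve)$. For $\ve=0$, $\mu_0$ is the Lebesgue measure and $L^2_0=L^2(\Omega)$. The symbol $\|\cdot\|_O$ denotes the norm of $L^2(O)$, and $O$ is omitted when it is the whole domain of the function.

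Let $\cV_\ve^l$ be the space of functions in $H^1(\Omega_\ve^l)$ that vanish on the bases. Let $\cV_0^e$ be the same subspace of $H^1(\Omega)$, and let $\cV_0^i=L^2(\omega;H^1_0(0,L))$. Put $\cV_\ve=\cV_\ve^i\times\cV_\ve^e$ for $\ve\ge0$. The data of the limit problem are denoted by $V_0,G_0,J_0$. The first result requires only the following.
\begin{itemize}
\item[(H1)] For $\ve\ge0$, $V_\ve=[\Phi_\ve]$ with $\Phi_\ve\in\cV_\ve$, and
$\|\Phi_\ve\|_{\cV_\ve}+\|V_\ve\|_{L^4(\mu_\ve)}+\|G_\ve\|_\ve\le M$.
\item[(H2)] For $\ve\ge0$, $\|J_\ve\|_{H^1(0,T;L^2(\Sigma))}\le M$.
\end{itemize}

\subsection{Main results}
Let $N=(N_1,N_2,N_3)$ be the periodic solutions of $\Delta N_k=0$ in $Y_e$, with $\nabla N_k\cdot\nu=-\nu_k$ on the boundary of the axon and the sheath. With $(\nabla N)_{jk}=\partial_jN_k$, put
\[
a_i^\eff=\frac{|Y_i|}{|\Gamma|}a_i,\qquad a_e^\eff=\frac{a_e}{|\Gamma|}\int_{Y_e}(\mathrm{Id}+\nabla N)\,dy .
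\]
The matrix $a_e^\eff$ is symmetric and positive definite. The bidomain model for $v_0=u_0^i-u_0^e$ and $g_0$ is
\begin{equation}\label{macro}
\begin{aligned}
&\partial_tv_0+I(v_0,g_0)=a_i^\eff\partial_1^2u_0^i=-\mathrm{div}(a_e^\eff\nabla u_0^e)&&\text{in }\Omega,\\
&\partial_tg_0=H(v_0,g_0),\quad v_0(0)=V_0,\quad g_0(0)=G_0&&\text{in }\Omega,\\
&a_e^\eff\nabla u_0^e\cdot\nu=\kappa J_0\ \text{ on }\Sigma,\qquad u_0^i=u_0^e=0&&\text{on }S_0\cup S_L .
\end{aligned}
\end{equation}
The factor $\kappa$ is the one that appears in the weak form of the limit problem in \cite{JMPR}.

To compare $w\in L^2_\ve$ with $f\in L^2(\Omega)$, we compare each node with its own cell:
\[
d_\ve(w,f)^2=\sum_{Q\subset\Omega_\ve}\frac1{|Q|}\int_Q\int_{Q\cap\Gamma_\ve}|w(\xi)-f(x)|^2\,d\mu_\ve(\xi)\,dx .
\]
If $f\in H^1(\Omega)$, then $d_\ve(w,f)$ differs from $\|w-f\|_\ve$ by at most $C\ve\|\nabla f\|$, by \eqref{cell} below.

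For a periodic function $h$ we write $h^\ve=h(x/\ve)$. Let $\varrho_\ve$ be a standard mollifier supported in the ball of radius $\ve$, and let $\ell=\operatorname{diam}Y+3$. Set
\begin{equation}\label{Z}
Z=\varrho_\ve*\varrho_\ve*F_\ve,\qquad F_\ve=\mathbf 1_{\{x\in\Omega:\ \operatorname{dist}(x,\partial\Omega)>\ell\ve\}}\nabla u_0^e .
\end{equation}
The errors in the potentials and in the electric fields are
\begin{align*}
\mathsf P_\ve&=\|u_\ve^i-u_0^i\|_{(0,T)\times\Omega_\ve^i}+\|u_\ve^e-u_0^e\|_{(0,T)\times\Omega_\ve^e},\\
\mathsf F^i_\ve&=\|\nabla u_\ve^i-\mathbf e_1\partial_1u_0^i\|_{(0,T)\times\Omega_\ve^i},\\
\mathsf F^e_\ve&=\|\nabla u_\ve^e-\nabla u_0^e-(\nabla N)^\ve Z\|_{(0,T)\times\Omega_\ve^e}.
\end{align*}

\begin{theorem}\label{th1}
Assume (FN), (H1) and (H2), and set
\[
\delta_\ve=\ve^{1/2}+d_\ve(V_\ve,V_0)+d_\ve(G_\ve,G_0)+\|J_\ve-J_0\|_{L^2(0,T;H^{-1/2}(\Sigma))}.
\]
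Then, with a constant $C$ that depends on the data only through $M$:
\begin{itemize}
\item[(i)] $d_\ve(v_\ve(t),v_0(t))+d_\ve(g_\ve(t),g_0(t))\le C\delta_\ve$ for all $t\in[0,T]$.
\item[(ii)] $\mathsf P_\ve+\mathsf F_\ve^i+\mathsf F_\ve^e\le C\delta_\ve$.
\end{itemize}
\end{theorem}

The second result needs two more hypotheses.
\begin{itemize}
\item[(H3)] $\partial\omega$ is smooth, and $(a_e^\eff)_{12}=(a_e^\eff)_{13}=0$.
\item[(H4)] $V_0,G_0$ are smooth on $\overline\Omega$, and $J_0$ is smooth on $[0,T]\times\overline\Sigma$. The functions $V_0$, $I(V_0,G_0)$ and $J_0$ vanish near the bases. Moreover, $V_\ve,G_\ve$ are the restrictions of $V_0,G_0$ to $\Gamma_\ve$, and $J_\ve=J_0$.
\end{itemize}
The condition on $a_e^\eff$ holds if $Y_e$ is invariant under $y'\mapsto-y'$, in particular for a rotationally symmetric sheath. Under (H3) and (H4), problem \eqref{macro} has a unique bounded solution (Proposition~\ref{reg}).

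\begin{theorem}\label{th2}
Assume (H3), (H4) and either (FN) or (HH). Let $\eta_\ve=\ve$ in the case (FN), and also in the case (HH) if $V_0=0$ and $J_0(0)=0$. Otherwise let $\eta_\ve=\ve|\ln\ve|^{1/2}$. Then \eqref{micro} has a solution, and every solution has the following properties.
\begin{itemize}
\item[(i)] $\|v_\ve(t)-v_0(t)\|_\ve+\|g_\ve(t)-g_0(t)\|_\ve\le C\eta_\ve$ for all $t\in[0,T]$.
\item[(ii)] $\mathsf P_\ve+\mathsf F^i_\ve\le C\eta_\ve$ and $\mathsf F_\ve^e\le C\ve^{1/2}$.
\item[(iii)] If $V_0=0$, $G_0$ is constant and $J_0\not\equiv0$, then $\liminf_{\ve\to0}\ve^{-1}\mathsf P_\ve>0$.
\item[(iv)] In the case (FN) there are data satisfying (H4) for which
\[
\liminf_{\ve\to0}\ve^{-1}\|v_\ve-v_0\|_{L^2(0,T;L^2_\ve)}>0 .
\]
\end{itemize}
\end{theorem}
In particular, when a resting Hodgkin--Huxley fascicle is excited by any nonzero stimulus as in (H4) with $J_0(0)=0$, the error $\mathsf P_\ve$ is exactly of order $\ve$.

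\begin{remark}
Theorem \ref{th1} implies the main theorem of \cite{JMPR}, because $\delta_\ve\to0$ under the hypotheses made there. In that paper $V_\ve$ is the trace of a sequence that converges weakly in $H^1(\Omega)$. This gives the bounds on $V_\ve$ in (H1) and, by Rellich's theorem, $d_\ve(V_\ve,V_0)\to0$. The assumed strong two-scale convergence of $G_\ve$ gives $d_\ve(G_\ve,G_0)\to0$ on expanding the square. Finally, $J_\ve$ converges weakly and satisfies (H2), so it converges in $L^2(0,T;H^{-1/2}(\Sigma))$ by the Aubin--Lions lemma.
\end{remark}

\begin{remark}
Hypothesis (H1) requires no regularity across the axons, and the macroscopic data may depend on $\ve$. For example, give the $j$th axon arbitrary initial profiles $V^j\in H_0^1(0,L)$ and $G^j\in H^1(0,L)$, bounded uniformly in $j$. Let $V_0,G_0$ equal these profiles on the $j$th column and vanish outside $\Omega_\ve$, and let $J_\ve=J_0$. Then $\delta_\ve\le C\ve^{1/2}$. The bidomain model is therefore accurate even when neighboring axons are in unrelated states.
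\end{remark}

\begin{remark}
We do not claim that the exponent $1/2$ in Theorem \ref{th1} is optimal, or that the logarithm in Theorem \ref{th2} is necessary. Uniqueness for \eqref{micro} in the case (HH) is neither proved nor needed. The random geometries of \cite{PRR1,PRR2} are not covered.
\end{remark}

\subsection{Well-posedness}
We first collect some inequalities that are uniform in $\ve$. Let $\langle\phi\rangle$ be the function that equals, on each cell, the mean of $\phi$ over the node of that cell. A function that is constant on each cell has the same norm in $L^2(\Omega_\ve)$ and in $L^2_\ve$, and we regard it as an element of both. If $Q'$ is one of $Q$, $Q\cap\Omega_\ve^i$, $Q\cap\Omega_\ve^e$, the scaled Poincar\'e and trace inequalities give
\begin{equation}\label{cell}
\begin{split}
\|\phi-\langle\phi\rangle\|_{Q'}&+\|\phi-\langle\phi\rangle\|_{L^2(Q\cap\Gamma_\ve,\mu_\ve)}\\
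&+\ve^{3/4}\|\phi-\langle\phi\rangle\|_{L^4(Q\cap\Gamma_\ve,\mu_\ve)}\le C\ve\|\nabla\phi\|_{Q'} .
\end{split}
\end{equation}

Continue $\phi\in\cV_\ve^e$ by zero beyond the bases. On each pair of consecutive cells of a column apply a fixed extension operator that reproduces constants, and glue the results by a partition of unity in $x_1$, as in \cite{ACDP}. This gives an extension $\cE\phi\in H^1((-\ve,L+\ve)\times\omega)$ that vanishes for $x_1=-\ve$ and $x_1=L+\ve$. It satisfies $\|\nabla\cE\phi\|_O\le C\|\nabla\phi\|_{O'\cap\Omega_\ve^e}$ for every open set $O$, where $O'$ is the $C\ve$-neighborhood of $O$. The Friedrichs and Sobolev inequalities, together with \eqref{cell}, now give
\begin{equation}\label{sob-e}
\|\cE\phi\|_{H^1(\Omega)}+\|\phi\|_{H^{1/2}(\Sigma)}+\|\phi\|_{L^4(\Sigma)}+\|\phi\|_{L^4(\mu_\ve)}\le C\|\nabla\phi\|_{\Omega_\ve^e}.
\end{equation}
The same bound holds for $\ve=0$.

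On a single axon $\mathcal A$, the cross-sectional mean of $\phi\in\cV_\ve^i$ is bounded by $C\ve^{-1}\|\nabla\phi\|_{\mathcal A}$. The nodes $\Gamma_{\mathcal A}$ of this axon have mass $C\ve^2$. Hence \eqref{cell} gives
\begin{equation}\label{sob-i}
\|\phi\|_{\mathcal A}+\|\phi\|_{L^2(\Gamma_{\mathcal A},\mu_\ve)}+\ve^{1/2}\|\phi\|_{L^4(\Gamma_{\mathcal A},\mu_\ve)}\le C\|\nabla\phi\|_{\mathcal A}.
\end{equation}

Define $\fa_\ve(u,\phi)=\fa^i_\ve(u^i,\phi^i)+\fa_\ve^e(u^e,\phi^e)$, where
\begin{gather*}
\fa_\ve^l(u,\phi)=\kappa a_l\int_{\Omega_\ve^l}\nabla u\cdot\nabla\phi\quad(\ve>0),\\
\fa_0^i(u,\phi)=a_i^\eff\int_\Omega\partial_1u\,\partial_1\phi,\qquad
\fa_0^e(u,\phi)=\int_\Omega a_e^\eff\nabla u\cdot\nabla\phi .
\end{gather*}
Let $(J,\phi)_\Sigma=\kappa\int_\Sigma J\phi\,d\sigma$. In terms of the membrane current $m_\ve=\partial_tv_\ve+I(v_\ve,g_\ve)$, problems \eqref{micro} and \eqref{macro} have the common weak form
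\begin{equation}\label{weak}
(m_\ve,[\phi])_\ve+\fa_\ve(u_\ve,\phi)=(J_\ve,\phi^e)_\Sigma,\qquad\phi\in\cV_\ve,\quad\ve\ge0 .
\end{equation}
By a solution we mean that $u_\ve\in L^2(0,T;\cV_\ve)$ and $\partial_tv_\ve,m_\ve\in L^2(0,T;L^2_\ve)$, that the initial conditions hold, that \eqref{weak} holds for a.e.\ $t$, and that the gating equation holds at a.e.\ point.

The quadratic form $w\mapsto\min\{\fa_\ve(\phi,\phi):[\phi]=w\}$ is closed and densely defined in $L^2_\ve$. Let $A_\ve$ be the associated positive self-adjoint operator (cf.\ \cite{BCP,JMPR}). Thus $A_\ve w=h$ means that $w=[U]$, where $\fa_\ve(U,\phi)=(h,[\phi])_\ve$ for all $\phi\in\cV_\ve$. If $q_\ve\in\cV_\ve^e$ solves $\fa_\ve^e(q_\ve,\cdot)=(J_\ve,\cdot)_\Sigma$, then \eqref{weak} becomes
\begin{equation}\label{abstract}
\partial_tv_\ve+A_\ve(v_\ve+q_\ve)+I(v_\ve,g_\ve)=0 .
\end{equation}
Solutions of $\partial_tw+A_\ve w=F$ obey the standard estimate
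\begin{equation}\label{maxreg}
\int_0^t\|\partial_sw\|_\ve^2\,ds+\|A_\ve^{1/2}w(t)\|_\ve^2\le\|A_\ve^{1/2}w(0)\|_\ve^2+\int_0^t\|F\|_\ve^2\,ds .
\end{equation}

In the case (FN), the theory of monotone operators gives, for each $\ve\ge0$, a unique weak solution of \eqref{weak} with test functions such that $[\phi]\in L^4(\mu_\ve)$; see \cite[Sections 2.3 and 4]{JMPR}. Lemma \ref{apriori} shows that it is a solution in the above sense.

In the case (HH), fix $\ve>0$ and let $\mathcal X=L^2(\Gamma_\ve;C[0,T])$. For $v\in\mathcal X$, let $g[v]$ be the pointwise solution of the gating equation. By dominated convergence, $v\mapsto I(v,g[v])$ is continuous from $\mathcal X$ to $L^2(0,T;L^2_\ve)$, and it grows at most linearly. Insert this current in \eqref{abstract} and solve the resulting linear problem. The map $\mathcal X\to\mathcal X$ so obtained is compact. This follows from \eqref{maxreg}, the compactness of traces, the Aubin--Lions lemma and the pointwise inequality
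\begin{equation}\label{sup}
\sup_{t\le T}|w(t)|^2\le|w(0)|^2+2\int_0^T|w|\,|\partial_tw|\,dt .
\end{equation}
Gr\"onwall's inequality gives the a priori bound required by Schaefer's fixed point theorem. Hence a solution exists.

\subsection{A priori estimates}
The energy estimate bounds the cubic current only in $L^{4/3}$. We need it in $L^2$.

\begin{lemma}\label{apriori}
Under (FN), (H1) and (H2), for all $\ve\ge0$,
\[
\int_0^T\big(\|\partial_tv_\ve\|_\ve^2+\|m_\ve\|_\ve^2\big)\,dt\le C .
\]
\end{lemma}
\begin{proof}
We drop the index $\ve$. Testing with $\partial_tu$ (on Galerkin approximations, as usual) gives
\[
\|\partial_tv\|^2+\frac d{dt}\Big(\frac12\fa(u,u)-(J,u^e)_\Sigma+\frac1{12}\int v^4d\mu\Big)=(v+g,\partial_tv)-(\partial_tJ,u^e)_\Sigma .
\]
At $t=0$, $u$ minimizes $\frac12\fa(u,u)-(J,u^e)_\Sigma$ among pairs with jump $V$, so the initial energy is bounded by (H1). By \eqref{sob-e}, the gating equation and Gr\"onwall's inequality, $\fa(u,u)$ and $\|g\|$ are bounded on $[0,T]$, and $\partial_tv$ is bounded in $L^2(0,T;L^2)$. The same is then true of $F=v+g-\partial_tv$. It remains to prove that $\int v^6d\mu\le C(1+\|F\|^2)$ for a.e.\ $t$.

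For $k>0$ let $\beta(s)=s\min(s^2,k^2)$ and $\gamma(s)=s\min(|s|,k)$. Then $(\gamma')^2\le4\beta'$ and $|\beta|\le|\gamma|^{3/2}$. Put $p=\beta(u^i)-\beta(u^e)$, and test \eqref{weak} with $(\beta(u^i),\beta(u^e))$. By \eqref{sob-e}, the quantity $R=\int v^3p\,d\mu+\|\nabla\gamma(u^e)\|^2$ satisfies
\[
R\le C\|F\|\,\|p\|+C\|J\|_\Sigma\|\gamma(u^e)\|_{L^3(\Sigma)}^{3/2}\le C\|F\|\,\|p\|+CR^{3/4}.
\]
With $\tau=\min(|u^e|,k)$ we have $p=v\zeta$, where $0\le\zeta\le C(v^2+\tau^2)$. Considering the cases $|v|\ge\tau$ and $|v|<\tau$ separately, we get $p^2\le C(v^3p+\tau^6)$. Moreover, by \eqref{sob-e},
\[
\int\tau^6d\mu\le\|u^e\|_{L^4(\mu)}^2\|\gamma(u^e)\|_{L^4(\mu)}^2\le CR .
\]
Thus $\|p\|^2\le CR$, and $R\le C(1+\|F\|^2)$. As $k\to\infty$, $v^3p$ tends to $v^3((u^i)^3-(u^e)^3)\ge v^6/4$, and Fatou's lemma completes the proof.
\end{proof}

\section{Derivation of the error estimates}
\subsection{Two-scale approximation of the stationary problem}\label{stat}
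For $f\in L^2(\Omega)$, let $\Pi f$ be its mean over each cell of $\Omega_\ve$. Let $\Pi'f$ be its mean over the cross section of each column, with $x_1$ fixed. We denote by $\Lambda$ a layer $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<C\ve\}$ containing $\Omega\setminus\Omega_\ve$. Like the constant $C$, it may grow from line to line. Recall that
\begin{equation}\label{layer}
\|\psi\|_\Lambda\le C\ve^{1/2}\|\psi\|_{H^1(\Omega)} .
\end{equation}

Given $m\in L^2(\Omega)$ and $J\in L^2(\Sigma)$, let $u\in\cV_0$ and $\tu\in\cV_\ve$ solve
\begin{equation}\label{proj}
\begin{aligned}
\fa_0(u,\phi)&=-(m,[\phi])_0+(J,\phi^e)_\Sigma,&&\phi\in\cV_0,\\
\fa_\ve(\tu,\phi)&=-(\Pi m,[\phi])_\ve+(J,\phi^e)_\Sigma,&&\phi\in\cV_\ve .
\end{aligned}
\end{equation}
In each of these problems the two components are uncoupled. Define $Z$ by \eqref{Z}, with $u^e$ in place of $u_0^e$, and set
\[
W^i=\Pi'u^i,\qquad W^e=u^e+\ve N^\ve\cdot Z .
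\]
Then $W=(W^i,W^e)\in\cV_\ve$. We write $\cD=\|m\|+\|J\|_\Sigma$ and $\|u\|_X=\|\partial_1u^i\|_{H^1(\Omega)}+\|u^e\|_{H^2(\Omega)}$. Note that $\cD\le C\|u\|_X$. Since $u^i$ vanishes on $S_0$, also $\|u^i\|_{H^1(\Omega)}\le C\|u\|_X$.

\begin{lemma}\label{elliptic}
The following estimates hold.
\begin{itemize}
\item[(i)] $\|\nabla(\tu^i-W^i)\|+\|[W]-\Pi[u]\|_\ve+\|W^e-u^e\|_{\Omega^e_\ve}\le C\ve\cD$.
\item[(ii)] $\|\nabla(\tu^e-W^e)\|+\|\nabla W^e-\nabla u^e-(\nabla N)^\ve Z\|_{\Omega^e_\ve}+\|\nabla\tu^e\|_{\Lambda\cap\Omega_\ve^e}\le C\ve^{1/2}\cD$.
\item[(iii)] $d_\ve([\tu],[u])+\|\tu^i-u^i\|_{\Omega_\ve^i}+\|\tu^e-u^e\|_{\Omega_\ve^e}\le C\ve\|u\|_X$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the bound $\sup_Q|\varrho_\ve*F|^2\le C\ve^{-3}\int_{\operatorname{dist}(x,Q)<\ve}|F|^2$. For periodic $h$ it implies
\begin{equation}\label{smooth}
\|h^\ve\,\varrho_\ve*F\|_O\le C\|h\|_Y\|F\|_{O'},\qquad\|h^\ve\,\varrho_\ve*F\|_\ve\le C\|h\|_\Gamma\|F\|,
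\end{equation}
where $O'$ is again the $C\ve$-neighborhood of $O$. The functions $N$ and $\nabla N$ are continued by zero outside $Y_e$.

(i) For $\phi\in\cV_\ve^i$, let $\bar\phi(x_1)$ be its mean over the cross section of each axon. Extend it to the corresponding column, and by zero outside $\Omega_\ve$. Then $\bar\phi\in\cV_0^i$, and $\fa_\ve^i(W^i,\phi)=\fa_0^i(u^i,\bar\phi)=-\int m\bar\phi$. By \eqref{cell},
\[
\fa_\ve^i(W^i-\tu^i,\phi)=\int_{\Omega_\ve}m\,(\langle\phi\rangle-\bar\phi)\le C\ve\|m\|\,\|\nabla\phi\| .
\]
This bounds the first term. The other two are bounded by the one-dimensional estimate $\|\Pi'u^i-\Pi u^i\|_\ve\le C\ve\|\partial_1u^i\|$, by $\|u^e-\Pi u^e\|_\ve\le C\ve\|\nabla u^e\|$, and by \eqref{smooth}.

(ii) The matrix $B=\kappa a_e\mathbf 1_{Y_e}(\mathrm{Id}+\nabla N)-a_e^\eff$ is periodic, has mean zero, and has divergence-free columns. Hence $B_{jk}=\partial_n\sigma_{njk}$ with periodic $\sigma_{njk}=-\sigma_{jnk}\in H^1(Y)$. Indeed, one can take $\sigma_{njk}=\partial_nf_{jk}-\partial_jf_{nk}$, where $\Delta f_{jk}=B_{jk}$. Put
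\[
\Theta=|\nabla u^e-Z|+\ve(|N^\ve|+|\sigma^\ve|)\,|\nabla Z| .
\]
By Lemma \ref{besov}, $\|\nabla u^e\|_\Lambda\le C\ve^{1/2}\cD$, and shifts of length at most $2\ve$ change $F_\ve$ by at most $C\ve^{1/2}\cD$ in $L^2(\R^3)$. Since $\nabla\varrho_\ve$ has mean zero, it follows that $\|\nabla u^e-Z\|+\ve\|\nabla\varrho_\ve*F_\ve\|\le C\ve^{1/2}\cD$. Outside a slightly wider layer the cut-off in \eqref{Z} has no effect, and the effect of a shift is bounded by $C\ve\|u^e\|_{H^2}$. Using \eqref{smooth}, we obtain
\begin{equation}\label{Theta}
\|\Theta\|_\Omega\le C\ve^{1/2}\cD,\qquad\|\Theta\|_{\Omega\setminus\Lambda}\le C\ve\|u\|_X .
\end{equation}
This bounds the second term in (ii), and with \eqref{smooth} it gives $\|\nabla W^e\|_{\Lambda\cap\Omega^e_\ve}\le C\ve^{1/2}\cD$. It remains to estimate $r=W^e-\tu^e$.

For $\phi\in\cV_\ve^e$, let $\hat\phi=\min\{1,x_1/\ve,(L-x_1)/\ve\}\,\cE\phi\in\cV_0^e$. Write $\|\nabla\phi\|_\Lambda$ for the norm over $\Lambda\cap\Omega_\ve^e$. Since $\cE\phi$ vanishes at distance $\ve$ from the bases, the Friedrichs inequality in $x_1$ and the trace inequality in $\omega$ give
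\begin{gather*}
\|\nabla\hat\phi\|\le C\|\nabla\phi\|,\\
\|\nabla\hat\phi\|_\Lambda+\ve^{-1}\|\hat\phi-\cE\phi\|_\Omega+\ve^{-1/2}\|\hat\phi-\phi\|_\Sigma\le C\|\nabla\phi\|_\Lambda .
\end{gather*}
Testing the first equation of \eqref{proj} with $\hat\phi$, we find $\fa_\ve^e(r,\phi)=R_1+R_2+R_3+R_4$, where
\begin{align*}
R_1&=\fa_\ve^e(W^e,\phi)-\fa_0^e(u^e,\hat\phi),&R_2&=\int_{\Omega_\ve}m\,(\hat\phi-\langle\phi\rangle),\\
R_3&=\int_{\Omega\setminus\Omega_\ve}m\hat\phi,&R_4&=(J,\hat\phi-\phi)_\Sigma .
\end{align*}
On the support of $Z$ the geometry is periodic, and $\hat\phi=\phi$ in $\Omega_\ve^e$. Hence, up to terms bounded by the right-hand side of \eqref{R1} below, $R_1$ equals
\[
\int_\Omega B^\ve Z\cdot\nabla\hat\phi=-\ve\int_\Omega\sigma^\ve_{njk}\,\partial_nZ_k\,\partial_j\hat\phi .
\]
Here we used the antisymmetry of $\sigma$. Therefore
\begin{equation}\label{R1}
|R_1|\le C\int_\Omega\Theta\,\big(\mathbf 1_{\Omega_\ve^e}|\nabla\phi|+|\nabla\hat\phi|\big).
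\end{equation}
By \eqref{cell}, \eqref{layer} and the bounds on $\hat\phi$,
\[
|R_2|\le C\ve\cD\|\nabla\phi\|,\quad|R_3|\le C\ve^{1/2}\cD\|\nabla\phi\|,\quad|R_4|\le C\ve^{1/2}\cD\|\nabla\phi\|_\Lambda .
\]
Taking $\phi=r$ gives $\|\nabla r\|\le C\ve^{1/2}\cD$, and (ii) follows.

(iii) Now $m=a_i^\eff\partial_1^2u^i$ with $\partial_1u^i\in H^1(\Omega)$. The set $\Omega\setminus\Omega_\ve$ is a cylinder, and $\hat\phi$ vanishes on its bases. Integrating by parts in $x_1$ and using \eqref{layer}, we get
\[
|R_3|=a_i^\eff\Big|\int_{\Omega\setminus\Omega_\ve}\partial_1u^i\,\partial_1\hat\phi\Big|\le C\ve^{1/2}\|u\|_X\|\nabla\phi\|_\Lambda .
\]
Together with \eqref{Theta} and \eqref{R1}, this yields
\begin{equation}\label{refined}
|\fa_\ve^e(r,\phi)|\le C\|u\|_X\big(\ve\|\nabla\phi\|+\ve^{1/2}\|\nabla\phi\|_\Lambda\big).
\end{equation}
Let $\phi$ be the function $\tu^e$ that corresponds to the data $J=0$ and $m=\langle r\rangle$, extended by zero outside $\Omega_\ve$. Then $\fa_\ve^e(r,\phi)=\|\langle r\rangle\|_\ve^2$. By the energy estimate and (ii), $\|\nabla\phi\|+\ve^{-1/2}\|\nabla\phi\|_\Lambda\le C\|\langle r\rangle\|_\ve$. So \eqref{refined} gives $\|\langle r\rangle\|_\ve\le C\ve\|u\|_X$.

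By \eqref{cell}, the same bound holds for $\|r\|_\ve$ and $\|r\|_{\Omega_\ve\cap\Omega_\ve^e}$. By \eqref{layer} and (ii), it holds for $\|\cE r\|_\Lambda$. We conclude by (i), \eqref{sob-i} and the estimate
$\|u^i-\Pi'u^i\|_{\Omega_\ve}+\|[u]-\Pi[u]\|_{\Omega_\ve}\le C\ve\|u\|_X$.
\end{proof}

\begin{lemma}\label{bounded}
We have $\|[\tu]\|_{L^\infty(\Gamma_\ve)}\le C(\|m\|_{L^\infty(\Omega)}+\|J\|_{L^\infty(\Sigma)})$.
\end{lemma}
\begin{proof}
We may assume that the sum on the right equals one. Let $\lambda$ be the sum of $\mu_\ve$ and the surface measure of $\Sigma$, and let $\varphi(k)=\lambda\{\tu^e>k\}$. Testing with $(\tu^e-k)_+$ and using \eqref{sob-e} gives $\|(\tu^e-k)_+\|_{L^4(\lambda)}\le C\varphi(k)^{3/4}$. Hence $(h-k)^4\varphi(h)\le C\varphi(k)^3$ for $h>k\ge0$. By Stampacchia's lemma \cite[Lemma II.B.1]{KS}, $\varphi(k)=0$ for $k\ge C$. The same holds for $-\tu^e$.

For $\tu^i$ we argue on each axon separately, with the measure $\ve^{-2}\mu_\ve$ and the form $\ve^{-2}\fa_\ve^i$. The required uniform Sobolev inequality is \eqref{sob-i}.
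\end{proof}

\subsection{Data of finite energy}
Let $\cH=L^2(\Omega_\ve\times\Gamma;\,dx\,d\sigma_y/|\Gamma|)$. For $x$ in the cell $Q=x_Q+\ve Y$, put $\cT w(x,y)=w(x_Q+\ve y)$. The unfolding $\cT:L^2_\ve\to\cH$ is an isometry, and it commutes with superposition. For $f=f(x)$ we have $\cT^*f=\Pi f$ and $d_\ve(w,f)=\|\cT w-f\|_\cH$. We introduce the errors
\[
e=\cT v_\ve-v_0,\qquad h=\cT g_\ve-g_0,\qquad\mathcal I=I(\cT v_\ve,\cT g_\ve)-I(v_0,g_0).
\]
Then
\begin{equation}\label{err}
\partial_te+\mathcal I=\cT m_\ve-m_0 .
\end{equation}
From now on $\tu$ and $W$ are constructed, for each $t$, from $m=m_0(t)$ and $J=J_0(t)$. Thus $u=u_0(t)$ in \eqref{proj}.

\begin{proof}[Proof of Theorem \ref{th1}]
The range of $1-\Pi$ is orthogonal to the range of $\cT$. Hence
\begin{equation}\label{split}
(\cT m_\ve-m_0,e)_\cH=(m_\ve-\Pi m_0,v_\ve-\Pi v_0)_\ve+\int_{\Omega_\ve}m_0\,(1-\Pi)v_0 .
\end{equation}

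To estimate the first term, put $U=u_\ve-W$, so that $v_\ve-\Pi v_0=[U]+([W]-\Pi v_0)$. By \eqref{weak} and \eqref{proj},
\[
(m_\ve-\Pi m_0,[U])_\ve=-\fa_\ve(U,U)+\fa_\ve(\tu-W,U)+(J_\ve-J_0,U^e)_\Sigma .
\]
Lemma \ref{elliptic}(i),(ii) and \eqref{sob-e} then show that the first term in \eqref{split} is at most
\[
-\tfrac12\fa_\ve(U,U)+C\ve\big(\cD^2+\|m_\ve\|_\ve^2\big)+C\|J_\ve-J_0\|^2_{H^{-1/2}(\Sigma)} .
\]

In the second term we write
\[
(1-\Pi)v_0=(1-\Pi')u_0^i+(\Pi'-\Pi)u_0^i-(1-\Pi)u_0^e .
\]
The last two summands have norm at most $C\ve\cD$. The first one need not be small. However, its extension by zero belongs to $\cV_0^i$, and $\Pi'$ is an orthogonal projection that commutes with $\partial_1$. Using it as a test function in \eqref{weak} gives
\[
\int_{\Omega_\ve}m_0\,(1-\Pi')u_0^i=-a_i^\eff\|(1-\Pi')\partial_1u_0^i\|_{\Omega_\ve}^2 .
\]

Since the cubic is monotone, $\mathcal Ie\ge-e^2-he$. Also $\partial_th=\theta e-bh$. Combining these facts with \eqref{err}, we arrive at
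\begin{multline*}
\frac d{dt}\big(\|e\|_\cH^2+\|h\|_\cH^2\big)+\fa_\ve(U,U)+a_i^\eff\|(1-\Pi')\partial_1u_0^i\|_{\Omega_\ve}^2\\
\le C\big(\|e\|_\cH^2+\|h\|_\cH^2\big)+C\ve\big(\cD^2+\|m_\ve\|_\ve^2\big)+C\|J_\ve-J_0\|^2_{H^{-1/2}(\Sigma)} .
\end{multline*}
Gr\"onwall's inequality and Lemma \ref{apriori} give (i), and also
\[
\int_0^T\Big(\fa_\ve(U,U)+\|(1-\Pi')\partial_1u_0^i\|_{\Omega_\ve}^2\Big)dt\le C\delta_\ve^2 .
\]
Now $u_\ve^i-u_0^i=U^i-(1-\Pi')u_0^i$ and $\nabla W^i=\mathbf e_1\Pi'\partial_1u_0^i$. So (ii) follows from \eqref{sob-e}, \eqref{sob-i}, the Friedrichs inequality in $x_1$ and Lemma \ref{elliptic}(i),(ii).
\end{proof}

\subsection{Estimates of first order}
\begin{proof}[Proof of Theorem \ref{th2}(i),(ii)]
By Proposition \ref{reg}, $v_0,g_0,m_0$ are bounded and $u_0\in H^1(0,T;X)$. Put $\widetilde v=[\tu]$ and $\rho=\cT\widetilde v-v_0$. Problem \eqref{proj} is linear, so Lemma \ref{elliptic}(iii) also applies to the time derivatives. Hence
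\begin{equation}\label{rho}
\|\rho\|_{H^1(0,T;\cH)}\le C\ve .
\end{equation}
Now let $U=u_\ve-\tu$ and $w=[U]$, so that $e=\cT w+\rho$. Subtracting \eqref{proj} from \eqref{weak} gives $A_\ve w=-(m_\ve-\Pi m_0)$. By \eqref{err},
\begin{equation}\label{w}
\partial_tw+A_\ve w=-\cT^*(\partial_t\rho+\mathcal I),\qquad(A_\ve w,w)_\ve=\fa_\ve(U,U).
\end{equation}
By (H4) and \eqref{rho},
\begin{equation}\label{init}
\|w(0)\|_\ve+\|h(0)\|_\cH\le C\ve,\qquad\|A_\ve^{1/2}w(0)\|_\ve\le C .
\end{equation}
If $V_0=0$ and $J_0(0)=0$, then $m_0(0)=0$ by \eqref{abstract}, and so $w(0)=0$. We claim that
\begin{equation}\label{claim}
\sup_{t\le T}\big(\|e\|_\cH^2+\|h\|_\cH^2\big)+\int_0^T\fa_\ve(U,U)\,dt\le C\eta_\ve^2 .
\end{equation}

\emph{The case (FN).} By Lemma \ref{bounded}, $\widetilde v$ is bounded uniformly in $\ve$. Hence $|(\cT\widetilde v)^3-v_0^3|\le C|\rho|$. Moreover, $((\cT v_\ve)^3-(\cT\widetilde v)^3)\cT w\ge0$. Therefore
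\[
\mathcal I\,\cT w\ge-C\big(|\cT w|^2+h^2+\rho^2\big).
\]
We test \eqref{w} with $w$, and $\partial_th=\theta(\cT w+\rho)-bh$ with $h$. Then \eqref{claim} follows from \eqref{rho}, \eqref{init} and Gr\"onwall's inequality.

\emph{The case (HH).} At a.e.\ point of $\Omega_\ve\times\Gamma$, put $E(t)=\sup_{s\le t}|e(s)|$. We show that
\begin{equation}\label{pointwise}
|h(t)|+|\mathcal I(t)|\le C\big(|h(0)|+E(t)\big).
\end{equation}
If $E(t)\le1$, both trajectories stay in a fixed compact set up to time $t$, because $v_0$ is bounded. The functions $H$ and $I$ are Lipschitz on that set, and \eqref{pointwise} follows from Gr\"onwall's inequality. If $E(t)>1$, then $|h|\le\operatorname{diam}\cK$ and $|\mathcal I|\le C(1+|e|)$, and both are at most $CE(t)$.

Let $z=e^{-tA_\ve}w(0)$. By \eqref{init} and the spectral theorem, $\|z\|_\ve\le C\ve$ and $\|\partial_tz\|_\ve\le C\min(\ve/t,t^{-1/2})$. So \eqref{sup} gives
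\[
\Big\|\sup_{t\le T}|z|\Big\|_\ve^2\le C\ve^2+C\ve\int_0^T\min(\ve/t,t^{-1/2})\,dt\le C\ve^2|\ln\ve| .
\]
If $w(0)=0$, then $z=0$. In both cases the left-hand side is at most $C\eta_\ve^2$. Similarly $\|\sup_t|\rho|\|_\cH\le C\ve$, by \eqref{rho}. The function $w-z$ solves \eqref{w} with zero initial value. By \eqref{maxreg} and \eqref{pointwise},
\[
\Big\|\sup_{s\le t}|w-z|\Big\|_\ve^2\le T\int_0^t\|\partial_s(w-z)\|_\ve^2\,ds\le C\ve^2+C\int_0^t\|E(s)\|_\cH^2\,ds .
\]
Since $e=\cT(w-z)+\cT z+\rho$, we obtain
\[
\|E(t)\|_\cH^2\le C\eta_\ve^2+C\int_0^t\|E(s)\|_\cH^2\,ds .
\]
The norm $\|E(T)\|_\cH$ is finite, because $e\in H^1(0,T;\cH)$. Hence $\|E(T)\|_\cH\le C\eta_\ve$. By \eqref{pointwise}, the same bound holds for $h$ and $\mathcal I$. Testing \eqref{w} with $w$ completes the proof of \eqref{claim}.

The functions $v_0(t)$ and $g_0(t)$ are bounded in $H^1(\Omega)$, so \eqref{claim} gives (i). Statement (ii) follows from \eqref{claim}, Lemma \ref{elliptic} and the bound $\|(1-\Pi')\partial_1u_0^i\|_{\Omega_\ve}\le C\ve\|u_0\|_X$.
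\end{proof}

\subsection{Optimality}
\begin{proof}[Proof of Theorem \ref{th2}(iii),(iv)]
For $f$ on $\Omega_\ve^i$, let $\bar f$ be its mean over the cross section of each axon. For $f\in H^1(\Omega)$ we have
\begin{equation}\label{osc}
\ve^{-1}\|f-\bar f\|_{\Omega_\ve^i}\to c\|\nabla'f\|,\qquad
\ve^{-2}\|f-\langle f\rangle\|_\ve^2\to\frac1{|\Gamma|}\int_\Omega\int_\Gamma|(y-y_\Gamma)\cdot\nabla f|^2 ,
\end{equation}
where $c>0$ and $y_\Gamma$ is the barycenter of $\Gamma$. For smooth $f$ this is Taylor's formula. The general case follows by density, since the Poincar\'e inequality bounds both expressions uniformly in $\ve$. As $\Gamma$ does not lie in a plane, the second limit is at least $c\|\nabla f\|^2$.

(iii) By (ii), $\|u_\ve^i-\bar u_\ve^i\|_{(0,T)\times\Omega_\ve^i}\le C\ve\mathsf F_\ve^i=o(\ve)$. The map $f\mapsto f-\bar f$ is an orthogonal projection, so \eqref{osc} gives
\[
\liminf_{\ve\to0}\ve^{-1}\mathsf P_\ve\ge c\|\nabla'u_0^i\|_{(0,T)\times\Omega}.
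\]
Suppose that $\nabla'u_0^i=0$. Then $m_0=a_i^\eff\partial_1^2u_0^i$ does not depend on $x'$. The pair $(v_0,g_0)$ solves the ordinary differential equations $\partial_tv_0=m_0-I$, $\partial_tg_0=H$ with constant initial values, so it does not depend on $x'$ either. Hence $\nabla'u_0^e=0$. By (H3) this forces $J_0=0$, a contradiction.

(iv) Take $J_0=0$, $G_0=0$ and $V_0=\varphi(x)\sin kx_2$, where $0\ne\varphi\in C_0^\infty(\Omega)$ and $k$ is large. In this proof the constants do not depend on $k$. Testing \eqref{weak} with $u_\ve$ gives $\int_0^T\fa_\ve(u_\ve,u_\ve)\,dt\le C$, since $V_0$ is bounded. By \eqref{cell}, $\|v_\ve-\langle v_\ve\rangle\|_{L^2(0,T;L^2_\ve)}\le C\ve$. Together with \eqref{osc}, this gives
\[
\liminf_{\ve\to0}\ve^{-1}\|v_\ve-v_0\|_{L^2(0,T;L^2_\ve)}\ge c\|\nabla v_0\|_{(0,T)\times\Omega}-C .
\]
The macroscopic data satisfy (H1) uniformly in $k$, with $\Phi_0=(V_0,0)$. By Lemma \ref{apriori}, $\|v_0(t)-V_0\|\le Ct^{1/2}$. Hence $(v_0(t),V_0)_0\ge\|\varphi\|^2/4$ for large $k$, on a time interval independent of $k$. Integration by parts in $x_2$ gives $(v_0,V_0)_0\le Ck^{-1}\|\nabla v_0\|$. Thus $\|\nabla v_0\|_{(0,T)\times\Omega}\ge ck$, and it suffices to fix $k$ large enough.
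\end{proof}

\section{Well-posedness and regularity of the limit problem}
\begin{proposition}\label{reg}
Assume (H3), (H4) and either (FN) or (HH). Then \eqref{macro} has a unique solution with bounded $v_0$. For this solution $g_0$ and $m_0$ are bounded, $v_0,g_0\in C([0,T];H^1(\Omega))$, and $u_0\in H^1(0,T;X)$.
\end{proposition}
\begin{proof}
Uniqueness holds because the nonlinearities are locally Lipschitz. We omit the index $0$ on the solution and on the data.

\emph{Step 1: the semigroup.} Let $L_i,L_e$ be the operators of the forms $\fa_0^i,\fa_0^e$. By (H3), $L_e=\gamma L_i+L'$, where $\gamma>0$ and $L'$ is a Neumann operator in $x'$ with constant coefficients. These operators have a common eigenbasis, and
\[
A_0=(L_i^{-1}+L_e^{-1})^{-1}=L_i-L_i(L_i+L_e)^{-1}L_i,\qquad cL_i\le A_0\le L_i .
\]
Let $\cO$ be the set of functions whose odd $2L$-periodic extension in $x_1$ is smooth up to the lateral boundary. After this reflection we have Neumann problems on a smooth compact cylinder. Hence $\|w\|_{H^2}\le C\|L_ew\|$, $A_0\cO\subset\cO$, and $q\in C^\infty([0,T];\cO)$. Equation \eqref{abstract} reads
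\begin{equation}\label{v0}
\partial_tv+A_0v=F:=f-I(v,g),\qquad f=-A_0q\in C^\infty([0,T];\cO).
\end{equation}

Let $K(t)=e^{-tA_0}-e^{-tL_i}$. Consider a common eigenfunction, with eigenvalue $\lambda$ for $L_i$ and $\lambda_e\ge\gamma\lambda$ for $L_e$. On it $K(t)$ acts as a number between $0$ and $t\lambda^2\lambda_e^{-1}e^{-ct\lambda}$. Therefore
\[
\|L_e^{1/2}K(t)w\|\le Ct^{-1/2}\|w\|,\qquad\|L_eK(t)w\|\le C\min\big(t^{-1}\|w\|,\|L_iw\|\big).
\]
Agmon's inequality $\|w\|_{L^\infty}^2\le C\|w\|_{H^1}\|w\|_{H^2}$ gives
\begin{equation}\label{K}
\|K(t)w\|_{L^\infty}\le Ct^{-3/4}\|w\|,\qquad\sup_t\|K(t)w\|_{L^\infty}<\infty\quad\text{for }w\in\cO .
\end{equation}
Consider the algebra $\cB=\{w\in L^\infty(\Omega):\nabla'w\in L^2(\Omega)\}$. The semigroup $e^{-tL_i}$ is contractive in $L^\infty$, and $(L')^{1/2}$ commutes with $A_0$. So, for $t\le T$, the norm of $e^{-tA_0}$ is at most $Ct^{-3/4}$ both in $L^\infty$ and in $\cB$. Moreover, the orbits of elements of $\cO$ are bounded in $\cB$.

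\emph{Step 2: a truncated problem.} Let $\tau$ be smooth, bounded and nondecreasing, with $|\tau(s)|\le|s|$, with compactly supported derivative, and with $\tau(s)=s$ on a large interval. In the case (FN) we replace $v^3$ by $\tau(v)^3$. In the case (HH) we replace $v$ by $\tau(v)$ in $I$ and $H$. All derivatives of the nonlinearities are then bounded for the admissible values of $g$. The Picard iterates
\[
v^{n+1}(t)=e^{-tA_0}V+\int_0^te^{-(t-s)A_0}\big(f-I(v^n,g[v^n])\big)\,ds
\]
converge in $C([0,T];L^2)$. Since $\|g[v](t)\|_\cB\le C+C\int_0^t\|v\|_\cB$, Step 1 and the singular Gr\"onwall inequality show that they are bounded in $\cB$, uniformly in $t$ and $n$. So the truncated problem has a solution $(v,g)$ that is bounded in $\cB$.

\emph{Step 3: removal of the truncation.} We bound $\|v\|_{L^\infty}$ independently of $\tau$. In the case (HH),
\[
\|v(t)\|_{L^\infty}\le C+C\int_0^t(t-s)^{-3/4}\big(1+\|v(s)\|_{L^\infty}\big)\,ds ,
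\]
and the bound follows.

In the case (FN), testing \eqref{v0} with $\partial_tv$ bounds $\partial_1v$ in $L^\infty(0,T;L^2)$. Next we apply $(L')^{1/2}$ to \eqref{v0} and test with $(L')^{1/2}v$. Since $\tau^3$ is nondecreasing, this bounds $\nabla'v$ and $\nabla'g$ in the same space. Thus $v$ is bounded in $L^\infty(0,T;L^6)$, and $F$ in $L^\infty(0,T;L^2)$. By \eqref{K}, the function
\[
r(t)=K(t)V+\int_0^tK(t-s)F(s)\,ds
\]
is bounded. The difference $p=v-r$ solves the one-dimensional heat equation $\partial_tp+L_ip=F$ with $p(0)=V$. Because $r$ is bounded, $F\operatorname{sign}p\le C(1+|p|+|g|)$. The maximum principle, the gating equation and Gr\"onwall's inequality then bound $p$ and $g$.

In both cases a suitable truncation is inactive, and $(v,g)$ solves \eqref{macro}.

\emph{Step 4: the time derivative.} By \eqref{maxreg}, $v\in H^1(0,T;L^2)$, and so $F\in H^1(0,T;L^2)$. Hence $w=\partial_tv$ is the mild solution of
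\[
\partial_tw+A_0w=\partial_tf-I_v(v,g)\,w-I_g(v,g)\,H(v,g),\qquad w(0)=F(0)-A_0V .
\]
By (H4), $w(0)\in\cO$. This equation is linear in $w$, and its coefficients are bounded in the algebra $\cB$. As in Step 2, $w$ is bounded in $\cB$, and then so is the right-hand side. In particular $m=w+I(v,g)$ is bounded.

Estimate \eqref{maxreg} gives $A_0w\in L^2(0,T;L^2)$. The energy estimate for $(L')^{1/2}w$ gives $A_0^{1/2}(L')^{1/2}w\in L^2(0,T;L^2)$. Since $A_0$ is comparable to $L_i$, it follows that $\partial_1v\in H^1(0,T;H^1)$ and $m=-A_0(v+q)\in H^1(0,T;L^2)$. Consequently $u^e=L_e^{-1}m+q\in H^1(0,T;H^2)$, and $u^i=v+u^e$ has the stated regularity. Finally, $v\in C([0,T];H^1)$, and the gating equation gives the same for $g$.
\end{proof}

\appendix
\section{Translation method}
The following estimate is what allows a Lipschitz cross section and an arbitrary cell in Theorem \ref{th1}. The proof adapts the method of \cite{Sav} to mixed conditions with Neumann data in $L^2$.

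\begin{lemma}\label{besov}
Let $u\in\cV_0^e$ satisfy $\fa_0^e(u,\phi)=(m,\phi)_0+(J,\phi)_\Sigma$ for all $\phi\in\cV_0^e$, and let $\cD=\|m\|+\|J\|_\Sigma$. Let $F$ be the extension of $\nabla u$ by zero. Then, for $h\in\R^3$ and $r>0$,
\[
\|F(\cdot+h)-F\|_{\R^3}^2\le C|h|\cD^2,\qquad\|F\|^2_{\{\operatorname{dist}(x,\partial\Omega)<r\}}\le Cr\cD^2 .
\]
\end{lemma}
\begin{proof}
It suffices to consider small $h$ and $r$. If $\eta$ is a smooth cut-off function, then $\eta u$ solves a problem of the same kind, with data of size at most $C\cD$. We may therefore assume that $u$ is supported in a small ball. In a neighborhood of this ball there is at most one base, and $\R\times\omega$ coincides with a set $D$ that is either $\R^3$ or the product of $\R$ and a Lipschitz epigraph. Extend $u$ by zero to $D$.

There is an open cone of vectors $h$ such that $D+h\subset D$ and $h\cdot\nu\le-c|h|$ on $\partial D$, with $h_1<0$ if the base is $S_0$ and $h_1>0$ if it is $S_L$. For small $h$ in this cone, $\phi=u(\cdot+h)-u$ belongs to $\cV_0^e$. Put $D_h=D\setminus(D+h)$. The shift removes exactly the energy of $u$ in $D_h$, so expanding $\fa_0^e(\phi,\phi)$ gives
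\[
\fa_0^e(\phi,\phi)+\int_{D_h}a_e^\eff\nabla u\cdot\nabla u=-2\fa_0^e(u,\phi)=-2(m,\phi)_0-2(J,\phi)_\Sigma .
\]
We have $\|\phi\|_D\le|h|\,\|\nabla u\|\le C|h|\cD$. The map $(x,s)\mapsto x+sh$ takes $\partial D\times(0,1)$ onto $D_h$, up to a null set, with Jacobian at least $c|h|$. Hence $\|\phi\|_\Sigma^2\le C|h|\,\|\nabla u\|_{D_h}^2$. Young's inequality now gives
\[
\|F(\cdot+h)-F\|_{\R^3}^2=\|\nabla\phi\|_D^2+\|\nabla u\|_{D_h}^2\le C|h|\cD^2 .
\]
Every vector is the difference of two vectors of the cone with comparable lengths, so the first estimate holds for all $h$.

If $x\in\Omega$ is within distance $r$ of $\partial\Omega$, then $x+h\notin\Omega$ for a fixed proportion of the vectors $h$ with $|h|<2r$. Averaging the first estimate over these vectors gives the second.
\end{proof}

\begin{thebibliography}{99}
\bibitem{HH} A.~L. Hodgkin, A.~F. Huxley, A quantitative description of membrane current and its application to conduction and excitation in nerve, J. Physiol. 117 (1952) 500--544.
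\bibitem{NK} J.~Neu, W.~Krassowska, Homogenization of syncytial tissues, Crit. Rev. Biomed. Eng. 21 (1993) 137--199.
\bibitem{CFS} P.~Colli Franzone, G.~Savar\'e, Degenerate evolution systems modeling the cardiac electric field at micro- and macroscopic level, in: Evolution Equations, Semigroups and Functional Analysis, 2002, pp. 49--78.
\bibitem{Ven} M.~Veneroni, Reaction-diffusion systems for the microscopic cellular model of the cardiac electric field, Math. Methods Appl. Sci. 29 (2006) 1631--1661.
\bibitem{BCP} Y.~Bourgault, Y.~Coudi\`ere, C.~Pierre, Existence and uniqueness of the solution for the bidomain model used in cardiac electrophysiology, Nonlinear Anal. Real World Appl. 10 (2009) 458--482.
\bibitem{PSC} M.~Pennacchio, G.~Savar\'e, P.~Colli Franzone, Multiscale modeling for the bioelectric activity of the heart, SIAM J. Math. Anal. 37 (2005) 1333--1370.
\bibitem{CI} A.~Collin, S.~Imperiale, Mathematical analysis and 2-scale convergence of a heterogeneous microscopic bidomain model, Math. Models Methods Appl. Sci. 28 (2018) 979--1035.
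\bibitem{BMST} M.~Bendahmane, F.~Mroue, M.~Saad, R.~Talhouk, Unfolding homogenization method applied to physiological and phenomenological bidomain models in electrocardiology, Nonlinear Anal. Real World Appl. 50 (2019) 413--447.
\bibitem{GK} E.~Grandelius, K.~H. Karlsen, The cardiac bidomain model and homogenization, Netw. Heterog. Media 14 (2019) 173--204.
\bibitem{MP} E.~Mandonnet, O.~Pantz, The role of electrode direction during axonal bipolar electrical stimulation: a bidomain computational model study, Acta Neurochir. 153 (2011) 2351--2355.
\bibitem{JMPR} C.~Jerez-Hanckes, I.~A. Mart\'inez \'Avila, I.~Pettersson, V.~Rybalko, Derivation of a bidomain model for bundles of myelinated axons, Nonlinear Anal. Real World Appl. 70 (2023) 103789; arXiv:2206.04368.
\bibitem{PRR1} I.~Pettersson, A.~Rybalko, V.~Rybalko, Bidomain model for axon bundles with random geometry, Springer Proc. Math. Stat. 429 (2023) 93--116.
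\bibitem{PRR2} I.~Pettersson, A.~Rybalko, V.~Rybalko, Nonlinear multidomain model for nerve bundles with random structure, arXiv:2503.18477 (2025).
\bibitem{Shen} Z.~Shen, Periodic Homogenization of Elliptic Systems, Birkh\"auser, 2018.
\bibitem{MvN} A.~Muntean, T.~van Noorden, Corrector estimates for the homogenization of a locally-periodic medium with areas of low and high diffusivity, arXiv:1104.0180 (2011).
\bibitem{CDG} D.~Cioranescu, A.~Damlamian, G.~Griso, The Periodic Unfolding Method, Springer, 2018.
\bibitem{Sus} T.~A. Suslina, Homogenization of the Neumann problem for elliptic systems with periodic coefficients, SIAM J. Math. Anal. 45 (2013) 3453--3493.
\bibitem{SZ} Z.~Shen, J.~Zhuge, Convergence rates in periodic homogenization of systems of elasticity, Proc. Amer. Math. Soc. 145 (2017) 1187--1202.
\bibitem{Sav} G.~Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998) 176--201.
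\bibitem{Wh} M.~F. Wheeler, A priori $L_2$ error estimates for Galerkin approximations to parabolic partial differential equations, SIAM J. Numer. Anal. 10 (1973) 723--759.
\bibitem{ACDP} E.~Acerbi, V.~Chiad\`o Piat, G.~Dal Maso, D.~Percivale, An extension theorem from connected sets, and homogenization in general periodic domains, Nonlinear Anal. 18 (1992) 481--496.
\bibitem{KS} D.~Kinderlehrer, G.~Stampacchia, An Introduction to Variational Inequalities and Their Applications, Academic Press, 1980.
\end{thebibliography}

\end{document}
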